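\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\Large\bf Short Generators for Modular and Unimodular Lattices}\\
\vspace{1.5\baselineskip}
Claude. Autonomous unpublished manuscript\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

It is shown that every unimodular lattice of dimension $n\ge 75000$ is generated
by its vectors of norm at most $\lceil n/4\rceil$. The bound is attained by
$D_n^+$ whenever $4$ divides $n$, and by no other even lattice. Earlier results
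give a linear bound only with an unspecified constant. For strongly $N$-modular
lattices, $N$ square-free, the corresponding bound is
$n\sigma(N)/4d(N)+O(\sqrt n)$, whose leading term is best possible for every odd
$N$. The leading term is three times that of the Rains--Sloane bound on the
minimal norm, for the levels where the latter is defined. If the factor $3$ is
lowered to $2+2/k$, the resulting vectors still generate a sublattice of index
less than $k$. The proofs combine theta functions with a Poincar\'e inequality on
the finite covers of the torus $\RR^n/\La$.

\section{Introduction}

The theta series of a unimodular lattice forces the lattice to contain a short
vector. In dimension $n\neq 23$ the minimal norm is at most $2[n/24]+2$. This was
proved by Mallows, Odlyzko and Sloane \cite{MOS} for even lattices, and by Rains
and Sloane \cite{RS}, using the shadow, in general. (The \emph{norm} of $x$ is
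$x^2=x\cdot x$, and $|x|$ is its length.) Such a bound says where the lattice
begins. Here we ask how far one must go to obtain all of it.

Let $\nu(\La)$ be the least $B$ such that the vectors of norm at most $B$ generate
the lattice $\La$. More generally, for $k\ge2$, let $\nu_k(\La)$ be the least $B$
such that these vectors generate a sublattice of index less than $k$. Thus
$\nu=\nu_2$.

The basic example is
\[
D_n^+=D_n\cup\bigl(D_n+(\tfrac12,\dots,\tfrac12)\bigr),\qquad 4\mid n,
\]
where $D_n$ consists of the integer vectors with even coordinate sum. This lattice
is unimodular and every vector outside $D_n$ has norm at least $n/4$, so
$\nu(D_n^+)=n/4$. Our main results are Theorems~\ref{th1} and~\ref{th2}. The first
says that in large dimensions nothing is worse than this example.

\begin{theorem}\label{th1}
A unimodular lattice $\La$ of dimension $n\ge 75000$ satisfies
\begin{equation}\label{eq1}
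\nu(\La)\le\left\lceil \frac n4\right\rceil .
\end{equation}
If $\La$ is even then $\nu(\La)<n/4$, unless $\La\cong D_n^+$.
\end{theorem}

\paragraph{Remarks.}
(1) For $n\ge75000$ the largest value of $\nu$ is therefore exactly $n/4$ when
$4\mid n$, and is $\lfloor n/4\rfloor$ or $\lceil n/4\rceil$ otherwise.

(2) Any lattice is generated by its vectors of length at most twice the covering
radius. Regev and Stephens-Davidowitz \cite{RSD} bounded the covering radius of a
stable lattice in terms of the slicing constant, and Klartag and Lehec \cite{KL}
showed that this constant is bounded. Together these give $\nu(\La)\le Cn$ for
unimodular $\La$, with an unspecified $C$. We know of no better general bound in
the literature.

(3) For \emph{extremal} even lattices in certain dimensions much more is true: by
work of Venkov, Ozeki and Kominers they are generated by their minimal vectors
(see \cite{Kom}).

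(4) Spanning $\RR^n$ is a much weaker requirement than generating $\La$. For even
unimodular lattices with $24\mid n$, the identities of Borcherds \cite{Bor} and
Venkov show that the vectors of norm at most $n/12+2$ span. The example $D_n^+$
shows that they need not generate.

(5) Theorem~\ref{th1} may be compared with Elkies' theorem \cite{Elk} that
$\ZZ^n$ is the only unimodular lattice whose shadow has minimal norm $n/4$. The
long generators of $D_n^+$ are shadow vectors of $\ZZ^n$.

(6) We do not improve the upper bound on the minimal norm itself, for which see
\cite{Rains}. We expect \eqref{eq1} to hold in every dimension, but below $75000$
we have only the partial results of Section~7.

\medskip
Let $N$ be square-free. An integral lattice $\La$ is \emph{strongly $N$-modular}
\cite{Q97}, \cite{RS} if $N\La^*\subseteq\La$ and, for every $m\mid N$, the lattice
\[
\La^{(m)}=\sqrt m\,(\La^*\cap m^{-1}\La)
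\]
is isometric to $\La$. For $N=1$ this means that $\La$ is unimodular. Write $d(N)$
and $\sigma(N)$ for the number and the sum of the divisors of $N$, and put
\[
c_N=\frac{\sigma(N)}{12\,d(N)},\qquad
\delta_k=\frac{(3k-1)\sqrt{k(k-1)}}{\pi}.
\]

\begin{theorem}\label{th2}
Let $N$ be square-free and $k\ge2$. A strongly $N$-modular lattice $\La$ of any
dimension $n$ satisfies
\begin{equation}\label{eq2}
\nu_k(\La)\le \frac{2c_Nn}{k}+2\left(\sqrt{c_Nn}+\delta_k\sqrt N\right)^2
=\Bigl(2+\frac2k\Bigr)c_Nn+O_{k,N}(\sqrt n).
\end{equation}
In particular $\nu(\La)\le 3c_Nn+O_N(\sqrt n)$. If $N$ is odd and $4d(N)\mid n$,
there is such a lattice with $\nu(\La)\ge 3c_Nn$.
\end{theorem}

\paragraph{Remarks.}
(1) For the ten values of $N$ treated in \cite[Theorem 2]{RS}, the bound proved
there for the minimal norm is $c_Nn+O(1)$. Theorem~\ref{th2} needs no hypothesis on
the rational equivalence class of $\La$.

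(2) For $N=1$, the vectors of norm at most $2n/9+O(\sqrt n)$ generate a sublattice
of index at most $2$, and those of norm at most $(1/6+\epsilon)n$ generate a
sublattice of index bounded in terms of $\epsilon$, once $n$ is large. In the last
statement $1/6$ cannot be replaced by a number less than $1/8$ (Section~2).

\medskip
Section~2 gives the examples. Section~3 uses theta functions to bound the mean
squared distance from a point of $\RR^n$ to a lattice. Section~4 converts such
bounds into short vectors outside a given sublattice. Its main point is
Lemma~\ref{poincare}, an estimate that does not depend on the index of the
sublattice. Section~5 identifies $D_n^+$. Section~6 contains the proofs of
Theorems~\ref{th1} and~\ref{th2} and a consequence for codes, and Section~7
discusses the remaining dimensions.

\section{Examples of lattices requiring long generators}

For a proper sublattice $M\subset\La$ we write
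\[
R(\La,M)=\min\{x^2: x\in\La\setminus M\}.
\]
A sublattice of infinite index lies in sublattices of arbitrarily large finite
index. Hence
\begin{equation}\label{eq3}
\nu_k(\La)=\max\{R(\La,M): k\le[\La:M]<\infty\}.
\end{equation}
The direct sum of $D^+_{4\lfloor n/4\rfloor}$ and at most three copies of $\ZZ$
has $\nu=\lfloor n/4\rfloor$, for every $n\ge4$.

There is an analogue of $D_n^+$ at every odd square-free level $N$. Let
$n=t\,d(N)$ with $4\mid t$. Divide the coordinates of $\QQ^n$ into blocks $x_l$ of
length $t$, one for each $l\mid N$, and use the quadratic form
$\sum_{l\mid N} l\,x_l^2$. Let $\La$ be the subgroup $D_n^+$ of $\QQ^n$ with this
form, and put $h=(\frac12,\dots,\frac12)$.

Since every $l$ is odd, $h$ has integral inner product with $D_n$, and
$h^2=t\sigma(N)/4\in\ZZ$. So $\La$ is integral. It has the same (odd) determinant
as the subgroup $\ZZ^n$, and agrees with that subgroup at every odd prime. Thus
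$N\La^*\subseteq\La$.

Given $m\mid N$, consider the linear map that multiplies block $l$ by
$g=\gcd(l,m)$ and moves it to block $lm/g^2$. It multiplies norms by $m$. At each
odd prime it takes $\La^*\cap m^{-1}\La$, whose block $l$ is $g^{-1}\ZZ^t$, onto
$\La$. At the prime $2$ both of these lattices are $D_n^+\otimes\ZZ_2$. The map
preserves $D_n\otimes\ZZ_2$, because each $g$ is odd. It changes $h$ by an integer
vector that is constant on each block, and such a vector lies in $D_n$. So $\La$ is
strongly $N$-modular, and
\begin{equation}\label{eq4}
\nu(\La)\ge R(\La,D_n)=t\sigma(N)/4=3c_Nn .
\end{equation}

For sublattices of larger index, take $k=2^r$ and $n=4t(k-1)$. Let
$b_1,\dots,b_r\in\{0,1\}^n$ be the rows of a matrix in which every nonzero vector
of $\FF_2^r$ occurs $4t$ times as a column. With the usual inner product, put
\[
M=\{x\in\ZZ^n: x\cdot b_i\in2\ZZ\text{ for all }i\},\qquad
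\La=M+\sum_i\tfrac12\ZZ b_i .
\]
All $b_i\cdot b_j$ are divisible by $4$. So $\La$ is integral and
$[\La:M]=k=[\ZZ^n:M]$, whence $\La$ is unimodular. A vector of $\La\setminus M$
has $2tk$ coordinates in $\ZZ+\frac12$. Therefore
\begin{equation}\label{eq5}
\nu_k(\La)\ge\frac{k}{k-1}\cdot\frac n8 .
\end{equation}

\section{Theta functions and the mean squared distance}

For a lattice $\La\subset\RR^n$ let $I(\La)$ be the mean of $\dist(z,\La)^2$ over
$z\in\RR^n/\La$. This is the second moment of the Voronoi cell
\cite[Chap.~21]{SPLAG}.

We bound $I(\La)$ by averaging the logarithm of a theta function over all
characteristics. That this average degenerates to the second moment is familiar
from the theory of heights of theta divisors. Indeed, the unimodular case of the
two theorems below is in substance a function field form of a height inequality of
de Jong and Shokrieh \cite{dJS}, applied to $E\otimes\La$ for a varying elliptic
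curve $E$. We give direct proofs of the statements that we need.

Throughout, $\tau$ lies in the upper half-plane, $y=\operatorname{Im}\tau$ and
$q=e^{\pi i\tau}$. The group $\Gamma_0(N)^+$ consists of the matrices
\begin{equation}\label{eq6}
\frac1{\sqrt m}\begin{pmatrix} ma&b\\ Nc&md\end{pmatrix},
\qquad m\mid N,\quad a,b,c,d\in\ZZ,
\end{equation}
of determinant $1$. For square-free $N$ it has finite covolume and a single cusp.

\begin{lemma}\label{valence}
Let $\Phi\not\equiv-\infty$ be subharmonic on the upper half-plane. Suppose that
$\Phi+\frac\kappa2\log y$ is invariant under $\Gamma_0(N)^+$ and that
$\Phi\le-\pi Jy+O(1)$ for $y\ge1$. Then $J\le2\kappa c_N$.
\end{lemma}

\paragraph{Proof.}
The function $\eta_N(\tau)=\prod_{m\mid N}\eta(m\tau)$ has no zeros,
$y^{d(N)/4}|\eta_N|$ is invariant under $\Gamma_0(N)^+$, and
$\log|\eta_N|=-\pi\sigma(N)y/12+O(1)$ for $y\ge1$. So
\[
F=\Phi-\frac{2\kappa}{d(N)}\log|\eta_N|
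\]
is subharmonic and invariant, and $F\le-\pi(J-2\kappa c_N)y+O(1)$. If
$J>2\kappa c_N$ then $F$ tends to $-\infty$ at the only cusp. It then attains its
maximum and so is constant, which is absurd.~~~$\bsq$

\medskip
For a coset $X$ of a lattice in $\RR^n$, and $u,w\in\RR^n$, put
\begin{equation}\label{eq7}
\theta_X[u,w](\tau)=\sum_{x\in X}e^{\pi i\tau(x+u)^2+2\pi i(x+u)\cdot w},
\qquad \Theta_X=\theta_X[0,0].
\end{equation}
We use two standard facts. An average of subharmonic functions that are locally
uniformly bounded above is subharmonic. The logarithm of the modulus of a nonzero
entire function on $\CC^n$ is locally integrable.

\begin{theorem}\label{th3}
If $N$ is square-free and $\La$ is strongly $N$-modular of dimension $n$, then
$I(\La)\le c_Nn$.
\end{theorem}

\paragraph{Proof.}
Let $\Phi(\tau)$ be the mean of $\log|\theta_\La[u,w](\tau)|$ over
$(u,w)\in\RR^n/\La\times\RR^n/\La^*$. Up to an exponential factor,
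$\theta_\La[u,w](\tau)$ is a nonzero entire function of $w+\tau u$. So $\Phi$ is
finite and subharmonic. For $y\ge1$,
\[
|\theta_\La[u,w](\tau)|\le e^{-\pi(y-1)\dist(u,\La)^2}\,\theta_\La[u,0](i),
\]
and hence $\Phi\le-\pi I(\La)y+O(1)$.

Let $A(\La,\tau)$ be the torus $\CC^n/(\La^*+\tau\La)$, principally polarized by
the Hermitian form $|z|^2/y$. If $G$ is a Gram matrix for $\La$, then $\tau G$ is a
period matrix, and $(y^n\det G)^{1/4}|\theta_\La[u,w](\tau)|$ is the usual
normalized absolute value of the Riemann theta function. By the theta
transformation formula \cite[Chap.~II, \S5]{Mum}, a change of symplectic basis
alters this function on the torus only by a translation. Consequently
$\Phi+\frac n4\log y+\frac14\log\det G$ depends only on the isomorphism class of
the polarized torus $A(\La,\tau)$.

Let $g$ be the matrix \eqref{eq6}. Multiplication by $(Nc\tau+md)/\sqrt m$ carries
the Hermitian form at $g\tau$ to that at $\tau$. The dual of $\La^{(m)}$ is
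$m^{-1/2}(\La+m\La^*)$, so a period of $A(\La^{(m)},g\tau)$ has the form
$w/\sqrt m+(g\tau)\sqrt m\,u$ with $u\in\La^*\cap m^{-1}\La$ and
$w\in\La+m\La^*$. Its image is
\[
(bu+dw)+\tau\Bigl(mau+\frac Nm\,cw\Bigr)\in\La^*+\tau\La .
\]
Both polarizations are principal, so we have an isomorphism
$A(\La^{(m)},g\tau)\cong A(\La,\tau)$. Since $\La^{(m)}$ is isometric to $\La$,
the function $\Phi+\frac n4\log y$ is invariant under $g$. Now apply
Lemma~\ref{valence} with $\kappa=n/2$.~~~$\bsq$

\begin{theorem}\label{th4}
If $M$ is an integral lattice of dimension $n$ and determinant $D$, then
$I(M)\le(n+D-1)/12$.
\end{theorem}

\paragraph{Proof.}
Choose $p\in\RR^n$ such that $x\mapsto x\cdot p$ is injective on $M^*$. For each of
the $D$ cosets $X$ of $M$ in $M^*$ and for $0\le j<D$, let $\theta_{X,j}[u,w]$ be
the series \eqref{eq7} with the extra factor $((x+u)\cdot p)^j$ in each term. Put
\[
W[u,w](\tau)=\det\bigl(\theta_{X,j}[u,w](\tau)\bigr)_{X,j},
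\]
with rows indexed by $X$. Translating $u$ by an element of $M^*$ permutes the rows,
and translating $w$ by one multiplies them by numbers of modulus $1$. So we may
define $\Phi(\tau)$ as the mean of $\log|W[u,w](\tau)|$ over $(\RR^n/M^*)^2$.

Column operations replace $((x+u)\cdot p)^j$ by $(x\cdot p)^j$. Thus $W$ is an
exponential factor times an entire function of $w+\tau u$. On the line $\CC p$ this
function is a nonzero multiple of the Wronskian of the $D$ functions
\[
t\mapsto\sum_{x\in X}e^{\pi i\tau x^2+2\pi it\,x\cdot p}.
\]
These have disjoint sets of frequencies, so they are linearly independent and the
Wronskian is not identically zero. Hence $\Phi$ is finite and subharmonic. For
$y\ge1$ every entry in row $X$ is $O(e^{-\pi(y-1)\dist(-u,X)^2})$, uniformly in $u$
and $w$. Therefore $\Phi\le-\pi D\,I(M)\,y+O(1)$.

Let $s$ lie in the shadow of $M$, so that $x^2\equiv2s\cdot x\pmod 2$ for $x\in M$.
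Then $x^2-2s\cdot x$ is constant modulo $2$ on each coset $X$, and so
\[
|W[u,w](\tau+1)|=|W[u,w+u+s](\tau)| .
\]
The Fourier transform of $(x\cdot p)^je^{-\pi ix^2/\tau}$ is
$(\tau/i)^{n/2}P_j(\xi\cdot p)e^{\pi i\tau\xi^2}$, where $P_j$ is a polynomial of
degree $j$ with leading coefficient $(-\tau)^j$. By Poisson summation, the matrix
defining $W[u,w](-1/\tau)$ is obtained from the matrix defining $W[-w,u](\tau)$ by
three multiplications: by the scalar $e^{2\pi iu\cdot w}(\tau/i)^{n/2}$, on the left
by the unitary matrix $(D^{-1/2}e^{2\pi iX\cdot X'})$, and on the right by a
triangular matrix with diagonal entries $(-\tau)^j$. Hence
\[
|W[u,w](-1/\tau)|=|\tau|^\kappa\,|W[-w,u](\tau)|,\qquad
\kappa=\tfrac12D(n+D-1).
\]
Both substitutions in $(u,w)$ preserve the measure, so $\Phi+\frac\kappa2\log y$ is
invariant under $SL_2(\ZZ)$. Lemma~\ref{valence} with $N=1$ gives
$D\,I(M)\le\kappa/6$.~~~$\bsq$

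\section{Distances to the cosets of a sublattice}

In this section $\La$ is any lattice in $\RR^n$, $\lambda$ is the length of a
shortest nonzero vector of $\La^*$, and $M\subset\La$ has finite index
$K\ge k\ge2$. For $z\in\RR^n$ let
\[
d_1(z)\le d_2(z)\le\dots\le d_K(z)
\]
be the distances from $z$ to the $K$ cosets of $M$ in $\La$. Each $d_i$ is
$1$-Lipschitz and $\La$-periodic, and $d_1(z)=\dist(z,\La)$. We write
$\langle\,\cdot\,\rangle$ for the mean over $\RR^n/\La$, so that
$\langle d_1^2\rangle=I(\La)$.

We will show that a typical point is almost as close to $k$ different cosets as it
is to $\La$. The ordinary Poincar\'e inequality on $\RR^n/M$ does not suffice for
this, since $M^*$ may contain very short vectors. The remedy is that such vectors
occupy only a small proportion of the cosets of $\La^*$. Put
\[
r=\frac{\lambda}{3k-1}.
\]

\begin{lemma}\label{short}
Let $S\subseteq M^*/\La^*$ be the set of cosets containing a vector of length less
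than $r$. Then $|S|\le K/k$.
\end{lemma}

\paragraph{Proof.}
This is clear if $S=\{0\}$. Otherwise $M^*$ contains a nonzero vector of length
less than $r$, and some multiple $w$ of it satisfies $2r\le|w|<3r$. For
$1\le j<k$ we have $2r\le|jw|<\lambda-2r$, so $\dist(jw,\La^*)\ge2r$. The $k$ sets
$S,S+w,\dots,S+(k-1)w$ are therefore disjoint.~~~$\bsq$

\begin{lemma}\label{poincare}
$\langle(d_k-d_1)^2\rangle\le\delta_k^2/\lambda^2$.
\end{lemma}

\paragraph{Proof.}
Consider the $2$-Lipschitz function
\[
f(z)=\max\{0,\;d_k(z)-\dist(z,M)\}
\]
on $\RR^n/M$. Normalize Lebesgue measure so that $\RR^n/\La$ has volume $1$, and
let $\|\cdot\|$ be the $L^2$-norm on $\RR^n/M$. For every $z$, at most $k-1$ of the
numbers $f(z+a)$, $a\in\La/M$, are nonzero, and the largest of them is
$d_k(z)-d_1(z)$. It follows that the set where $f>0$ has volume at most $k-1$, and
that
\begin{equation}\label{eq8}
\langle(d_k-d_1)^2\rangle\le\|f\|^2,\qquad \|\nabla f\|^2\le4(k-1).
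\end{equation}

For $\psi\in M^*/\La^*$, the part of the Fourier series of $f$ with frequencies in
$\psi$ is
\[
f_\psi(z)=\frac1K\sum_{a\in\La/M}e^{-2\pi i\psi\cdot a}f(z+a).
\]
As in the uncertainty principle of Donoho and Stark \cite{DS}, the
Cauchy--Schwarz inequality gives $|f_\psi(z)|^2\le(k-1)K^{-2}\sum_af(z+a)^2$.
Hence $\|f_\psi\|^2\le\frac{k-1}K\|f\|^2$, and by Lemma~\ref{short}
\[
\sum_{\psi\notin S}\|f_\psi\|^2\ge\Bigl(1-\frac{k-1}{k}\Bigr)\|f\|^2
=\frac1k\|f\|^2 .
\]
All frequencies occurring on the left have length at least $r$. By Parseval's
identity $\|\nabla f\|^2\ge4\pi^2r^2\|f\|^2/k$. Together with \eqref{eq8} this gives
$\langle(d_k-d_1)^2\rangle\le k(k-1)/(\pi r)^2=\delta_k^2/\lambda^2$.~~~$\bsq$

\medskip
The other ingredient is the identity behind Rankin's simplex bound \cite{Rankin}.
If $x_1,\dots,x_k\in\La$ lie in distinct cosets of $M$, then for every $z$
\begin{equation}\label{eq9}
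\binom k2R(\La,M)\le\sum_{i<j}(x_i-x_j)^2
=k\sum_i(x_i-z)^2-\Bigl(\sum_ix_i-kz\Bigr)^2 .
\end{equation}
We do not discard the last term, since $\sum x_i$ is a lattice vector and so is
usually far from $kz$. For $k=2$ this is the device by which Autissier \cite{Aut}
and Magazinov \cite{Mag} compare the covering radius with the second moment.

\begin{theorem}\label{th5}
{\rm(a)} If $k\le[\La:M]<\infty$ then
\[
R(\La,M)\le\frac{2I(\La)}k+2\Bigl(\sqrt{I(\La)}+\frac{\delta_k}\lambda\Bigr)^2 .
\]
{\rm(b)} If $[\La:M]=k$ then $R(\La,M)\le(2+2/k)\,I(M)$.
\end{theorem}

\paragraph{Proof.}
Given $z$, choose $x_1,\dots,x_k$ in distinct cosets with $|x_i-z|=d_i(z)$.

(a) By \eqref{eq9},
\[
\binom k2R(\La,M)\le k\,d_1(z)^2+k(k-1)\,d_k(z)^2-d_1(kz)^2 .
\]
Multiplication by $k$ preserves the measure on $\RR^n/\La$, so $d_1(kz)^2$ has mean
$I(\La)$. By Lemma~\ref{poincare} and the triangle inequality in $L^2$,
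$\langle d_k^2\rangle^{1/2}\le\sqrt{I(\La)}+\delta_k/\lambda$. Taking means and
dividing by $\binom k2$ gives the result.

(b) Now every coset is used, so $\sum_i(x_i-z)^2$ has mean $k\,I(M)$ over
$\RR^n/M$. Also $\sum x_i$ lies in a coset of $M$ that does not depend on $z$, and
the squared distance from $kz$ to that coset has mean $I(M)$. So \eqref{eq9} gives
$\binom k2R(\La,M)\le(k^2-1)I(M)$.~~~$\bsq$

\begin{coro}\label{co1}
If $\La$ is unimodular of dimension $n$ and $[\La:M]=k\ge2$, then
\[
R(\La,M)\le\frac{(k+1)(n+k^2-1)}{6k}.
\]
In particular $R(\La,M)\le\lceil n/4\rceil$ when $k=2$.
\end{coro}

\paragraph{Proof.}
Apply Theorem~\ref{th5}(b) and Theorem~\ref{th4} with $D=k^2$. For $k=2$ the bound
is $(n+3)/4$, and $R(\La,M)$ is an integer.~~~$\bsq$

\section{Sublattices of index 2 in even lattices}

\begin{theorem}\label{th6}
Let $\La$ be an even unimodular lattice of dimension $n\ge16$, and let $M$ be a
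sublattice of index $2$ with $R(\La,M)\ge n/4$. Then $\La\cong D_n^+$.
\end{theorem}

\paragraph{Proof.}
We have $M=\{x\in\La:x\cdot v\in2\ZZ\}$ for some $v\in\La\setminus2\La$. Write
$R=R(\La,M)$.

Suppose first that $v^2\equiv2\pmod4$. The group $M^*/M$ has exponent $2$, and its
elements are
\[
M,\qquad \La\setminus M,\qquad M+v/2,\qquad (\La\setminus M)+v/2 .
\]
Let their minimal norms be $0,R,\mu,\mu'$. These are distinct, since $\mu$ and
$\mu'$ are congruent to $v^2/4$ and $v^2/4+1$ modulo $2$. The four theta series
form a vector-valued modular form of weight $n/2$ for a unitary representation of
$SL_2(\ZZ)$. Their Wronskian with respect to $\tau$ is thus a modular form of weight
$2n+12$, with a character, and it begins with a nonzero multiple of
$q^{R+\mu+\mu'}$. By Lemma~\ref{valence},
\[
R+\mu+\mu'\le n/3+2 .
\]
If $x$ and $x'$ are minimal vectors of the last two cosets, then both $x+x'$ and
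$x-x'$ lie in $\La\setminus M$. So $R\le\mu+\mu'$, and hence $R\le n/6+1<n/4$. This
case therefore does not occur.

So $v^2\equiv0\pmod4$. Put
$f=\Theta_{\La\setminus M}=\frac12(\Theta_\La-\theta_\La[0,v/2])$. By Poisson
summation,
\begin{equation}\label{eq10}
(\tau/i)^{-n/2}f(-1/\tau)=\tfrac12\bigl(\Theta_\La(\tau)-\Theta_{\La+v/2}(\tau)\bigr).
\end{equation}
All norms in $\La$ and in $\La+v/2$ are integers, so both $f$ and \eqref{eq10} have
period $2$. Hence $y^{n/4}|f|$ is invariant under $\Gamma(2)$. The same is true of
$y^{n/4}|\theta_2^n|$, where $\theta_2,\theta_3,\theta_4$ are the Jacobi theta
series. Now $\theta_2^n$ has no zeros in the upper half-plane or at the cusps $0$
and $1$, and at $\infty$ it begins with $2^nq^{n/4}$. Since $R\ge n/4$, the function
$|f/\theta_2^n|$ is bounded and subharmonic on the sphere with three punctures, and
so is constant. Thus $f=c\,\theta_2^n$.

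The left side of \eqref{eq10} is then $c\,\theta_4^n$, and the constant terms give
$c=\frac12$. Therefore
\[
\Theta_{\La+v/2}=\Theta_\La-\theta_4^n=2nq+\cdots ,
\]
so $\La+v/2$ contains $n$ pairs $\pm e_1,\dots,\pm e_n$ of vectors of norm $1$. For
$i\neq j$ the vectors $e_i\pm e_j$ are nonzero elements of $\La$. Both have norm at
least $2$, so $e_i\cdot e_j=0$. Hence $\La$ contains $D_n$. The only even unimodular
lattices containing $D_n$ are the two copies of $D_n^+$
\cite[Chap.~4]{SPLAG}.~~~$\bsq$

\section{The proofs of Theorems~\ref{th1} and~\ref{th2}}

\paragraph{Proof of Theorem~\ref{th2}.}
The lattice $\sqrt N\La^*$ is integral, so $\lambda\ge1/\sqrt N$. By
Theorem~\ref{th3}, $I(\La)\le c_Nn$. Inserting these in Theorem~\ref{th5}(a) and
using \eqref{eq3} gives \eqref{eq2}. The last assertion is
\eqref{eq4}.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{th1}.}
Take $N=1$ and $k=3$ in \eqref{eq2}. Since $c_1=1/12$ and
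$\delta_3=8\sqrt6/\pi<6.24$,
\begin{equation}\label{eq11}
\nu_3(\La)\le\frac{2n}9+7.21\sqrt n+78 .
\end{equation}
The difference $n/36-7.21\sqrt n-78$ exceeds $30$ at $n=75000$ and increases from
there on. So $\nu_3(\La)<n/4$. In other words, the vectors of norm less than $n/4$
generate a sublattice $M$ of index at most $2$.

If $M=\La$ then $\nu(\La)<n/4$ and there is nothing more to prove. If $M$ has index
$2$, then Corollary~\ref{co1} gives a vector outside $M$ of norm at most
$\lceil n/4\rceil$, and this vector and $M$ generate $\La$. This proves
\eqref{eq1}. In the second case we also have $R(\La,M)\ge n/4$, by the definition of
$M$. So if $\La$ is even, then $\La\cong D_n^+$ by Theorem~\ref{th6}.~~~$\bsq$

\medskip
Theorem~\ref{th1} has a consequence for codes. The \emph{Euclidean norm} of a word
over $\ZZ/m\ZZ$ is the least norm of an integer vector reducing to it.

\begin{coro}\label{co2}
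For every $m\ge2$, a self-dual code over $\ZZ/m\ZZ$ of length $n\ge75000$ is
generated by its words of Euclidean norm at most $m\lceil n/4\rceil$.
\end{coro}

\paragraph{Proof.}
Construction A turns the code $C$ into the unimodular lattice
$m^{-1/2}\{x\in\ZZ^n:x\bmod m\in C\}$. A generating set for this lattice reduces to
a generating set for $C$.~~~$\bsq$

\section{Dimensions not covered by Theorem~\ref{th1}}

Let $\La$ be unimodular of any dimension $n$, and let $M_0$ be the sublattice
generated by its vectors of norm at most $\lceil n/4\rceil$. By
Corollary~\ref{co1}, $M_0$ lies in no sublattice of index $2$, so its index is finite
and odd. The same corollary shows that this index is prime to $3$ if $n\ge29$, and
prime to $5$ if $n\ge77$. Moreover, by \eqref{eq3} and \eqref{eq11},
\[
\nu(\La)\le\max\Bigl\{\Bigl\lceil\frac n4\Bigr\rceil,\;
\frac{2n}9+7.21\sqrt n+78\Bigr\}
\]
for every $n$.

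The number $75000$ comes entirely from the constant in Lemma~\ref{poincare}, which
is needed to exclude large prime factors of the index. We conjecture that $M_0=\La$
in all dimensions.

Two further questions remain. We do not know whether the coefficient $3c_N$ in
Theorem~\ref{th2} is best possible when $N$ is even. Nor do we know the true
coefficient for $\nu_k$ when $k\ge3$. For unimodular lattices, \eqref{eq2} and
\eqref{eq5} place its limit as $k\to\infty$ between $1/8$ and $1/6$.

\end{document}
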